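\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Inapproximability of causal optimal transport\\ between Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bicausal optimal transport between Markov chains is solved in polynomial time by backward induction. We show that the causal problem admits no nontrivial polynomial-time approximation unless $\mathsf P=\PSPACE$. For finite chains with $N$ time steps, the Hamming cost and any fixed $\delta\in(0,1/2]$, it is $\PSPACE$-complete to decide whether the causal value is at most $N^\delta$ or at least $N-N^\delta$. This holds for chains that mix in twelve steps, whose classical value is at most $N^\delta$ and whose bicausal value is at least $N-N^\delta$. Without any complexity assumption, we show that a causal coupling may need $2^{N^{\Omega(1)}}$ auxiliary states to achieve a nontrivial cost. Finally, we give a polynomial-time approximation scheme for sources with bounded Markovian coupling time, and we prove that its running time cannot be made polynomial in the inverse accuracy unless $\mathsf P=\PSPACE$.
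\end{abstract}

\section{Introduction}

Adapted optimal transport compares stochastic processes through couplings that respect the order in which information arrives. It comes in two versions. Bicausal couplings define the nested, or adapted Wasserstein, distance \cite{PP,BBLZ}. Causal couplings only forbid the second process to anticipate the first \cite{Las}. They are the ones used for enlargements of filtrations \cite{ABZ}, dynamic Cournot--Nash equilibria \cite{ABJ} and generative models for time series \cite{Xu}.

Eckstein and Pammer \cite{EP} gave a linear program and a Sinkhorn algorithm for both versions. These methods work on pairs of paths, so their cost grows exponentially with the number of time steps. For Markov marginals, the bicausal problem can be solved without enumerating paths. This paper asks whether the same is possible for the causal problem, and answers in the negative.

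\subsection{Adapted optimal transport between Markov chains}
Let $\mu$ (the \emph{source}) and $\nu$ (the \emph{target}) be laws of Markov chains $X$ and $Y$ with $N$ time steps and at most $k$ states per step. Consider a cost $c(x,y)=\sum_{t=1}^N c_t(x_t,y_t)$ with $0\le c_t\le1$. Minimizing $\int c\,d\pi$ over all couplings, over causal couplings and over bicausal couplings gives three values
\[
0\le V\le V_c\le V_{bc}\le N .
\]
The main example is the Hamming cost $c_t(x,y)=\1_{x\ne y}$.

The value $V_{bc}$ is obtained from at most $Nk^2$ transport problems of size $k\times k$, and an optimal coupling is again a Markov chain \cite{BBLZ,Mou}. This structure also underlies algorithms for stationary chains \cite{OMN} and low-dimensional Schr\"odinger equations \cite{EK}. If the source has independent coordinates, then $V_c=V_{bc}$ \cite{BBLZ}. For a general Markov source, the known recursion for $V_c$ runs over the conditional laws of $X_t$ given $Y_1,\dots,Y_t$, see \cite{BBLZ} and, in continuous time, \cite{BBEZ}. Its state space is a simplex of dimension $k-1$.

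\subsection{Inapproximability}
Our main result is Theorem \ref{thm:main}. For fixed $\delta\in(0,1/2]$, it turns a quantified Boolean formula $\Phi$, in polynomial time, into two Markov chains such that, for the Hamming cost,
\[
V\le N^\delta,\qquad V_{bc}\ge N-N^\delta,\qquad
\begin{cases}V_c\le N^\delta&\text{if $\Phi$ is true,}\\ V_c\ge N-N^\delta&\text{if $\Phi$ is false.}\end{cases}
\]
Both chains forget their current state within twelve steps. Thus the causal value is close to one of its two neighbours, both neighbours are known, and it is $\PSPACE$-hard to tell which one it is close to. The estimate $N/2$ has error at most $N/2$ without looking at the input. Unless $\mathsf P=\PSPACE$, no polynomial-time algorithm guarantees an error below $N/2-N^\delta$. Corollary \ref{cor:real} and Remark \ref{rem:entropic} give versions for the causal Wasserstein distance on the line and for the entropic problem.

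Several related problems are known to be hard. Classical transport from a product measure is $\#\mathsf P$-hard to compute \cite{TSKN}, and the total variation distance of hidden Markov models is $\#\mathsf P$-hard to approximate to high precision \cite{Kie}. The closest work we know is \cite{CD}. It studies adapted transport between succinctly described processes and reports $\PSPACE$-hardness results for Markovian couplings and for robust price bounds. Transport between Markov chains is the tractable case there, because the distance considered has a recursion over pairs of states. Partially observed Markov decision problems are $\PSPACE$-hard \cite{PT}, but that reduction uses a controller who cannot see the state. A causal coupling sees the whole past of both chains and controls the law of neither.

The proof starts from the interactive proof for $\PSPACE$ of Shamir \cite{Sha}, which builds on \cite{LFKN}, in the form given by Shen \cite{She}. Its verifier must remember polynomially many random symbols, which a chain with polynomially many states cannot do. In Section \ref{sec:game} the source remembers one random symbol, and the marginal constraint of the transport problem forces these single memories to act together. This is close in spirit to the use of no-signalling constraints by Ito, Kobayashi and Matsumoto \cite{IKM}. Section \ref{sec:amp} then amplifies a small cost into an almost maximal one. It uses chains that mix quickly but cannot be made to meet by a causal coupling. That Markovian couplings can be far slower than mixing was shown by Kumar and Ramesh \cite{KR}.

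\subsection{Memory of causal couplings}
One might hope to restore the Markov property of optimal couplings by adding a small auxiliary state. Theorem \ref{thm:memory} excludes this unconditionally. It gives chains with polynomially many states and $V_c\le N^\delta$ for which every causal coupling that becomes Markov after adding $2^{N^\alpha}$ auxiliary states costs at least $N-N^\delta$. Here $\alpha>0$ depends only on $\delta$.

\subsection{Approximation schemes}
What does make the causal problem tractable is a bound on the Markovian coupling time $\kappa$ of the source (Definition \ref{def:kappa}). Theorem \ref{thm:ptas} shows that cutting time into blocks and solving the linear program of \cite{EP} on each block gives error $\varepsilon N$ in time $k^{O(\kappa/\varepsilon)}$ times a polynomial. No assumption on the target is needed. Approximation by blocks is classical for the $\bar d$-distance \cite{GNS}; here the blocks have to be joined causally. Assuming $\mathsf P\neq\PSPACE$, we obtain the following picture of what is possible in polynomial time.
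\begin{center}
\begin{tabular}{lll}
\toprule
Source & Achievable error & Reference\\
\midrule
independent coordinates ($\kappa=1$) & zero & \cite{BBLZ}\\
bounded $\kappa\ge2$ & $\varepsilon N$ for each fixed $\varepsilon$, but not $N^{1-\delta}$ & Theorems \ref{thm:ptas}, \ref{thm:small}\\
bounded mixing time & nothing below $N/2-N^\delta$ & Theorem \ref{thm:main}\\
\bottomrule
\end{tabular}
\end{center}
In all cases, $V_c$ can be computed to exponential precision in polynomial space (Theorem \ref{thm:pspace}).

\subsection{Structure of the paper}
Section \ref{sec:setting} fixes notation and states the interactive proof that we use. Section \ref{sec:game} converts it into a causal transport problem with a small gap. Section \ref{sec:amp} amplifies the gap and proves the main theorem and the bound on memory. Section \ref{sec:alg} contains the algorithms. The interactive proof is recalled in Appendix \ref{app}.

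\section{Setting, notation and preliminary results}\label{sec:setting}

\subsection{Notational conventions}
The chains take values in finite sets $\X_t,\Y_t$ with at most $k$ elements. Their transition matrices from time $t-1$ to time $t$ are $K_t$ and $L_t$. We let $\X_0$ and $\Y_0$ be singletons, so that $K_1,L_1$ are the initial laws. An instance is the list of the rational matrices $K_t,L_t,c_t$, $1\le t\le N$. In particular $N$ and $k$ are bounded by the length of the input. We write $X_{s:t}=(X_s,\dots,X_t)$.

A coupling of $\mu$ and $\nu$ is \emph{causal} if
\begin{equation}\label{eq:causal}
\PP(X_{t+1}=\cdot\mid X_{1:t},Y_{1:t})=K_{t+1}(X_t,\cdot)\qquad\text{for all }t<N .
\end{equation}
It is \emph{bicausal} if also $\PP(Y_{t+1}=\cdot\mid X_{1:t},Y_{1:t})=L_{t+1}(Y_t,\cdot)$. For Markov marginals these are the definitions of \cite{EP}. By the tower property, it suffices to verify \eqref{eq:causal} in any filtration to which both chains are adapted.

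\begin{definition}\label{def:kappa}
The \emph{Markovian coupling time} $\kappa$ of $\mu$ is the maximum, over all $s$ and $x,x'\in\X_s$, of the bicausal value for the Hamming cost between two copies of $X_{s:N}$ started at $x$ and at $x'$. We set $\kappa=1$ if all $\X_s$ are singletons.
\end{definition}

Backward induction computes $\kappa$ in polynomial time. It also gives transition matrices on pairs of states that are optimal from every starting pair \cite{BBLZ,Mou}.

We use the Azuma--Hoeffding inequality in the following form. If $\xi_1,\dots,\xi_R$ are adapted, take values in $\{0,1\}$ and have conditional means at most $a$, then $\PP(\sum_i\xi_i\ge(a+s)R)\le e^{-2s^2R}$ for $s>0$. The symmetric bound holds for lower deviations.

\subsection{Local protocols}
\begin{definition}
Let $T\ge3$ and let $q\in[8T,16T]$ be prime. Write $\FF=\mathbb Z/q\mathbb Z$, $A=\FF^4$ and $Q=q^4$. A \emph{local protocol} is a list of $T$ checks on a sequence $g_1,r_1,\dots,g_T,r_T$ of \emph{messages} $g_t\in A$ and \emph{challenges} $r_t\in\FF$. Check $t$ is a predicate, given by a table, of $g_t$, of $g_{t-1}$ if $t>1$, and of at most four specified challenges among $r_1,\dots,r_{t-1}$.

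The protocol is \emph{perfect} if there are functions $g_t=g_t(r_1,\dots,r_{t-1})$ for which all checks hold for all challenges.
\end{definition}

Deciding the truth of a quantified Boolean formula is $\PSPACE$-complete \cite{SM}. The next lemma is the protocol of \cite{Sha,She}, arranged so that each check reads boundedly many symbols. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:shen}
From a quantified Boolean formula $\Phi$ one can compute in polynomial time a local protocol with the following properties. If $\Phi$ is true, the protocol is perfect. If $\Phi$ is false, and messages and challenges are random variables such that each $r_t$ is uniform and independent of $(g_1,r_1,\dots,g_t)$, then all checks hold with probability at most $1/2$.
\end{lemma}

\section{Protocols as causal transport problems}\label{sec:game}

\subsection{Plays}
Fix a local protocol. A \emph{run} consists of $\ell=2T+8$ slots, numbered $0,\dots,2T+7$. In slot $j$ the source produces a symbol $U_j\in A$ and the target a symbol $W_j\in A$. The slots have the following meaning.
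\begin{itemize}[itemsep=1pt]
\item Slot $0$ selects a \emph{role} $\tau\in\{0,\dots,Q-1\}$, the number of $U_0$ in a fixed enumeration of $A$.
\item For $1\le t\le T$, slot $2t-1$ defines the message $g_t=W_{2t-1}-U_{2t-1}$.
\item For $1\le t\le T$, slot $2t$ defines the challenge $r_t$ as the first coordinate of $U_{2t}$. We let $\theta$ be the first $t$ for which the second coordinate of $U_{2t}$ is zero, and $\theta=\infty$ if there is none.
\item The symbols $U_{2T+1},\dots,U_{2T+6}$ are the \emph{guesses}.
\item The symbol $W_{2T+7}$ is the \emph{answer}.
\end{itemize}
For each $t$, fix a list $J_t=(J_t(1),\dots,J_t(6))$ of distinct slots in $\{1,\dots,2T\}$ that contains the slots of all messages and challenges read by check $t$. Reading the challenges from $W$ instead of $U$, we can write check $t$ as a predicate
\[
C_t\big(U_{2t-3},U_{2t-1};\,W_{J_t(1)},\dots,W_{J_t(6)}\big),
\]
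where the first argument is absent for $t=1$. Fix also a set $E\subset A$ with six elements. A run is \emph{clean} if it obeys two rules.
\begin{enumerate}[label=(\Alph*)]
\item $W_j=U_j$ in all challenge slots and all guess slots, and in slot $j=\tau$ if $1\le\tau\le2T$.
\item The answer lies in $E$ whenever $\theta<\infty$ and one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item $\tau=J_\theta(i)$ and $U_\tau=U_{2T+i}$ for some $i$;
\item $\tau=0$ and $C_\theta(U_{2\theta-3},U_{2\theta-1};\,U_{2T+1},\dots,U_{2T+6})$ is false.
\end{enumerate}
\end{enumerate}
The source thus guesses the six symbols needed for check $\theta$. Role $0$ performs the check on the guessed values, and each role in $J_\theta$ confirms one guess. If all guesses are correct, the six confirming roles use up the mass that a uniform answer puts on $E$. No room is then left for a failed check.

\begin{definition}
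Let $R\ge1$ and $n=R\ell$. A \emph{play} consists of a filtration $(\F_i)_{i=0}^n$ on a finite probability space and adapted $A$-valued variables $U_i,W_i$, $1\le i\le n$, such that each $U_i$ is uniform and independent of $\F_{i-1}$, and $W_1,\dots,W_n$ are independent and uniform. The indices are split into $R$ consecutive runs, and $Z$ is the number of runs that are not clean. When discussing one run, we number its slots from $0$ and write $\F_{-1}$ for the $\sigma$-field preceding it.

A play is \emph{losing} if $\PP(\text{all checks hold}\mid\F_{-1},\tau=0)\le1/2$ in every run. It is \emph{blind} if each $W_i$ is independent of $\F_{i-1}$.
\end{definition}

For the protocol of a false formula every play is losing, by Lemma \ref{lem:shen} applied under the conditional law.

\begin{lemma}\label{lem:complete}
If the protocol is perfect, there is a play with $Z=0$.
\end{lemma}
\begin{proof}
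We construct one run and repeat it independently. Let $W_0$ be an independent uniform symbol. In the challenge and guess slots put $W_j=U_j$. In the message slots put
\[
W_{2t-1}=U_{2t-1}+\1_{\tau\ne2t-1}\;g_t(r_1,\dots,r_{t-1}),
\]
using the functions given by perfection. Then (A) holds. For $1\le j\le 2T+6$, the symbol $W_j$ is $U_j$ plus a function of earlier symbols. Hence $W_{0:2T+6}$ is uniform and independent of $\tau$.

Condition on $W_{0:2T+6}=w$. This determines $\theta$, the challenges and the guesses. Call a role \emph{bound} if, given $w$ and that role, rule (B) requires an answer in $E$. If $\theta=\infty$, no role is bound. Otherwise, the role $J_\theta(i)$ is bound exactly if $w_{J_\theta(i)}=w_{2T+i}$, by (A). For role $0$, the symbols $U_{2t-1}=w_{2t-1}-g_t(r_1,\dots,r_{t-1})$ are determined by $w$, so $w$ also determines whether this role is bound. If all six guesses are correct, it is not, because check $\theta$ holds. No other role is ever bound. In every case at most six roles are bound.

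Choose a bijection $\psi_w$ from the roles to $A$ that maps the bound roles into $E$, and put $W_{2T+7}=\psi_w(\tau)$. Then (B) holds. Since $\tau$ is uniform given $w$, the answer is uniform and independent of $W_{0:2T+6}$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $\gamma=Q^{-8}$. Every play that is losing or blind satisfies
\[
\EE Z\ge\gamma R\qquad\text{and}\qquad\PP(Z\le\gamma R/2)\le2e^{-\gamma^2R/8}.
\]
\end{lemma}
\begin{proof}
Consider one run. Probabilities concerning this run are conditional on $\F_{-1}$. The number $a=\PP(\theta<\infty)$ is deterministic and lies in $[1/q,1/8]$.

Suppose first that the play is blind. The event that $\theta<\infty$ and (B1) holds is $\F_{2T+6}$-measurable and has probability $6aQ^{-2}$. Given $\F_{2T+6}$, the answer misses $E$ with probability $1-6/Q$. So the run fails to be clean with probability at least $\gamma$. Both claims follow, the second by Azuma--Hoeffding.

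Now let the play be losing. For a word $w\in A^\ell$, define $\theta(w)$ from $w$ as $\theta$ is defined from $U$. Let $H$ be the set of words with
\[
\theta(w)<\infty,\qquad w_{2T+i}=w_{J_{\theta(w)}(i)}\ \ (1\le i\le6),\qquad w_{2T+7}\in E .
\]
A uniform word lies in $H$ with probability $h=6aQ^{-7}$. Let $G$ be the event that $\theta<\infty$ and $U_{2T+i}=W_{J_\theta(i)}$ for all $i$. The guesses are uniform and independent of $\F_{2T}$, so $G$ has conditional probability $Q^{-6}$ given $\F_{2T}$ on $\{\theta<\infty\}$. Consider the disjoint events
\[
D_1=G\cap\{\tau\in J_\theta\},\qquad D_2=G\cap\{\tau=0,\ \text{check $\theta$ fails}\}.
\]
Since $\tau$ and $\theta$ are independent, $\PP(D_1)=h$.

To bound $\PP(D_2)$, condition on $\tau=0$ and let $t_0$ be the first failing check. Then $\PP(t_0<\infty,\ \theta\ge t_0)\ge\frac12-a\ge\frac38$. The event $\{t_0=t,\ \theta\ge t\}$ is $\F_{2t-1}$-measurable, and given this event $\theta=t$ has probability $1/q$. Removing the conditioning on $\tau$, we get
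\[
\PP(D_2)\ge\frac1Q\cdot\frac{3}{8q}\cdot Q^{-6}\ge\gamma .
\]

Suppose the run is clean and $D_1\cup D_2$ occurs. By (A), $\theta(W)=\theta$ and $W$ has the correct guesses. On $D_1$, say with $\tau=J_\theta(i)$, we have $U_\tau=W_\tau=U_{2T+i}$, which is (B1). On $D_2$, the predicate in (B2) is check $\theta$, which fails. In both cases the answer lies in $E$, so $W\in H$. This proves
\begin{equation}\label{eq:onerun}
\PP(\text{the run is clean and }W\notin H\mid\F_{-1})\le1-h-\gamma .
\end{equation}

Let $Z_1$ be the number of runs with $W\notin H$, and $Z_2$ the number of clean runs with $W\notin H$. Then $Z\ge Z_1-Z_2$. The target's symbols are independent and uniform, so $Z_1$ is binomial with mean $(1-h)R$. With \eqref{eq:onerun} this gives $\EE Z\ge\gamma R$. By Azuma--Hoeffding, each of the events $Z_1\le(1-h-\gamma/4)R$ and $Z_2\ge(1-h-3\gamma/4)R$ has probability at most $e^{-\gamma^2R/8}$. Outside them, $Z>\gamma R/2$.
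\end{proof}

\subsection{Hardness for small errors}
The rules can be monitored with little memory. Within a run, let $\sigma_j$ record the last seven source symbols and, as soon as they are known, the values
\[
\tau,\quad U_\tau\ \ (\text{if }1\le\tau\le2T),\quad\theta,\quad U_{2\theta-3},\quad U_{2\theta-1}.
\]
The last two values are among the most recent symbols at the moment when $\theta$ becomes known. With a blank for missing entries, $\sigma_j$ has at most $M=(Q+1)^{12}$ values, which we identify with elements of $\mathbb Z/M\mathbb Z$. There are therefore maps $\phi_i$ and sets $\Gamma_i(\sigma)\subset A$, computable in polynomial time, such that
\[
\sigma_i=\phi_i(\sigma_{i-1},U_i),\qquad 1\le i\le n,
\]
and a run is clean exactly if $W_i\in\Gamma_i(\sigma_i)$ in all its slots. In the first slot of a run, $\phi_i$ ignores its first argument. We put $\sigma_0=0$ at the start of the play and extend $\phi_i,\Gamma_i$ arbitrarily to values that do not occur.

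Next we split $\sigma_i$ between the two chains by a one-time pad. Let $\bar\mu$ and $\bar\nu$ be the laws of the Markov chains
\[
\bar X_i=(U_i,B_{i-1},B_i),\qquad\bar Y_i=(W_i,B'_{i-1},B'_i),\qquad1\le i\le n,
\]
where, within each chain, the symbols and the masks $B_i,B_i'\in\mathbb Z/M\mathbb Z$ are independent and uniform. Both chains have $\bar k=QM^2$ states. Let $\bar c_i(\bar X_i,\bar Y_i)=0$ if
\begin{equation}\label{eq:cbar}
B_i'-B_i=\phi_i(B'_{i-1}-B_{i-1},U_i)\qquad\text{and}\qquad W_i\in\Gamma_i(B_i'-B_i),
\end{equation}
and $\bar c_i(\bar X_i,\bar Y_i)=1$ otherwise.

\begin{lemma}\label{lem:mask}
For all pairs of paths, $\sum_i\bar c_i(\bar X_i,\bar Y_i)\ge Z$. If the protocol is perfect, some causal coupling of $\bar\mu$ and $\bar\nu$ has cost zero.
\end{lemma}
\begin{proof}
If \eqref{eq:cbar} holds throughout a run, then by induction $B_i'-B_i=\sigma_i$ throughout that run, and the run is clean. This gives the first claim. For the second, take the play of Lemma \ref{lem:complete} and independent uniform masks $B_i$, and put $B_i'=B_i+\sigma_i$. The $B_i'$ are independent, uniform and independent of the play, so $\bar Y\sim\bar\nu$. The pair $(U_{i+1},B_{i+1})$ is independent of $\F_i$ and $B_{0:i}$, so the coupling is causal.
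\end{proof}

\begin{theorem}[Hardness for small errors]\label{thm:small}
Fix $\delta\in(0,1)$. For costs $c_t$ with values in $\{0,1\}$, it is $\PSPACE$-hard to distinguish $V_c=0$ from $V_c\ge N^{1-\delta}$. This holds on each of the following classes of instances:
\begin{enumerate}[label=(\roman*)]
\item the source has Markovian coupling time $\kappa\le2$;
\item the target is a sequence of independent uniform symbols.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the protocol of a formula $\Phi$, and let $N=n=R\ell$ with $R=\lceil(\ell/\gamma)^{1/\delta}\rceil$. Then $\gamma R\ge N^{1-\delta}$.

For (i) use $\bar\mu,\bar\nu,\bar c$. Two copies of $\bar X$ that use the same new symbols and masks agree after two steps, so $\kappa\le2$. If $\Phi$ is true, then $V_c=0$ by Lemma \ref{lem:mask}. If $\Phi$ is false, then by \eqref{eq:causal} every causal coupling, with its natural filtration, is a play. This play is losing, so the expected cost is at least $\EE Z\ge\gamma R$.

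For (ii) use the source $(\sigma_i)$, the target $(W_i)$ and the costs $\1_{W_i\notin\Gamma_i(\sigma_i)}$. Since $\sigma_i$ contains $U_i$, the same argument applies, with Lemma \ref{lem:complete} in place of Lemma \ref{lem:mask}.
\end{proof}

\section{Inapproximability}\label{sec:amp}

\subsection{Amplification}
We now equip each chain with a register, in such a way that paying the cost $\bar c_i$ risks separating the two registers, and separated registers almost never meet again.

Let $q'\ge\bar k$ be a prime. A \emph{register} holds a pair $(a,b)\in(\mathbb Z/q'\mathbb Z)^2$, initially $(0,0)$. A \emph{move with value} $v$ is the update
\[
(a,b)\mapsto(v,\,av+b).
\]
Number the states of $\bar Y$ from $0$ to $\bar k-1$. We say that the register \emph{points at} the state $a\bmod\bar k$, where $a\in\{0,\dots,q'-1\}$. After a move with a uniform value, it points at any given state with probability at least $1/(2\bar k)$.

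Let $N\ge4n$. We define Markov chains $X\sim\mu$ and $Y\sim\nu$. Up to time $4n$, a state consists of a base state (of $\bar X$ or $\bar Y$, respectively), a register, and room for one stored value. Slot $i$ takes four time steps, in which each chain does the following.
\begin{center}
\begin{tabular}{ll}
\toprule
Time & Transition\\
\midrule
$4i-3$ & The base state makes its $i$-th step, under $\bar\mu$ or $\bar\nu$, respectively.\\
$4i-2$ & The register moves with a fresh uniform value.\\
$4i-1$ & A fresh uniform value $e$ is stored.\\
$4i$ & The register moves with $e$ if the chain is \emph{committed}, and with\\
& a fresh uniform value otherwise. Then $e$ is erased.\\
\bottomrule
\end{tabular}
\end{center}
Commitment depends on the state $y$ at which the chain's own register points at time $4i-2$:
\begin{itemize}[itemsep=1pt]
\item the source is committed if $\bar c_i(\bar X_i,y)=0$;
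\item the target is committed if $y=\bar Y_i$.
\end{itemize}
After time $4n$, the state of either chain is its register alone, which moves with a fresh uniform value at every step.

A committed chain draws its value one step earlier than an uncommitted one. Under a causal coupling, the target can copy the source unless it has to draw first.

A causal coupling of $\mu$ and $\nu$ defines a play with $\F_i=\sigma(X_{1:4i},Y_{1:4i})$. If the coupling is bicausal, this play is blind.

\begin{proposition}\label{prop:amp}
Let $\eta=2e^{-\gamma^2R/8}+e^{-\gamma R/(8\bar k)}$.
\begin{enumerate}[label=(\roman*)]
\item If the protocol is perfect, there is a causal coupling of $\mu$ and $\nu$ under which the registers agree at all times.
\item Under a causal coupling whose play is losing or blind, the probability that the registers agree at some time $t\in[4n,N]$ is at most $\eta+N/q'$.
\end{enumerate}
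\end{proposition}
\begin{proof}
(i) Couple the base states as in Lemma \ref{lem:mask}, and draw the source's values independently of both base paths. The target copies the source's value at time $4i-2$ and at all times after $4n$. Suppose the registers agree at time $4i-2$. If the target is committed, both registers point at $\bar Y_i$. Since $\bar c_i(\bar X_i,\bar Y_i)=0$, the source is committed too, and the target copies $e$. If the target is not committed, it stores an independent value and, at time $4i$, copies the value that the source uses. In both cases the registers agree at time $4i$.

Given the two base paths, the values drawn by the target are independent and uniform. Hence $Y\sim\nu$. Every new draw of the source is independent of the joint past, so the coupling is causal.

(ii) We first bound the probability that different registers become equal. Suppose they hold $(a,b)\ne(a',b')$ before a move, and the source moves with $v$. They can agree afterwards only if $av+b=a'v+b'$, which holds for at most one $v$. The value $v$ is uniform given the joint past up to the preceding move. This includes the move at time $4i$, since commitment is settled at time $4i-2$ and both candidate values are drawn later. So the probability that any move makes different registers equal is at most $N/q'$.

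Next, condition on the joint past at time $4i-3$ and suppose that $\bar c_i(\bar X_i,\bar Y_i)=1$. With probability at least $1/(2\bar k)$, the source's register points at $\bar Y_i$ at time $4i-2$. If the registers then agree, the target is committed and the source is not. The target's next value is therefore known at time $4i-1$, while by \eqref{eq:causal} the source's value is still uniform. The two values differ with probability at least $1/2$. Altogether, the registers differ at time $4i-2$ or $4i$ with conditional probability at least $\beta=1/(4\bar k)$.

Let $I_i$ be the indicator that the registers agree at all times up to $4i$, and let $S_i=\sum_{j\le i}\bar c_j(\bar X_j,\bar Y_j)$. We have shown that $I_i(1-\beta)^{-S_i}$ is a supermartingale. Since $S_n\ge Z$, Markov's inequality and Lemma \ref{lem:sound} give
\[
\PP(I_n=1)\le\PP(Z\le\gamma R/2)+(1-\beta)^{\gamma R/2}\le\eta .
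\]
If the registers agree at a time $t\ge4n$, then either $I_n=1$ or some move has made different registers equal. The claim follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Inapproximability]\label{thm:main}
Fix $\delta\in(0,1/2]$. From a quantified Boolean formula $\Phi$ one can compute in polynomial time a horizon $N$ and Markov chains $\mu,\nu$ with the following properties, for the Hamming cost.
\begin{enumerate}[label=(\roman*)]
\item For either chain, every $t\le N-12$ and any two states at time $t$, the two conditional laws at time $t+12$ have total variation distance at most $N^{-2}$.
\item $V\le N^\delta$ and $V_{bc}\ge N-N^\delta$.
\item If $\Phi$ is true, then $V_c\le N^\delta$. If $\Phi$ is false, then $V_c\ge N-N^\delta$.
\end{enumerate}
The problem of distinguishing $V_c\le N^\delta$ from $V_c\ge N-N^\delta$ is $\PSPACE$-complete.
\end{theorem}
\begin{proof}
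Apply the construction to the protocol of Lemma \ref{lem:shen}. Put $N=(5n)^{\lceil1/\delta\rceil}$ with $n=R\ell$, so that $5n\le N^\delta$. Let $R$ be the smallest integer with $\eta\le1/(2N)$. The quantities $\ell$, $1/\gamma$ and $\bar k$ are polynomial in $q$ and do not depend on $R$. Hence $R$ and $N$ are polynomial in $q$. Let $q'$ be a prime between $2N^2+\bar k$ and twice this number. The chains have polynomially many states, and their transition matrices can be written down in polynomial time. Moreover, $\eta+N/q'\le1/N$.

(iii) If $\Phi$ is true, the coupling of Proposition \ref{prop:amp}(i) has $X_t=Y_t$ for $t>4n$. Its cost is at most $4n\le N^\delta$. By Proposition \ref{prop:amp}(ii), every causal coupling with a losing or blind play has expected cost at least
\begin{equation}\label{eq:large}
(N-4n)(1-1/N)\ge N-N^\delta .
\end{equation}
If $\Phi$ is false, this applies to every causal coupling.

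(i) Two moves with values $v_1,v_2$ take $(a,b)$ to $(v_2,\,v_1(v_2+a)+b)$. If the values are independent and uniform, the second coordinate is uniform given $v_2$, unless $v_2=-a$. So the result is within $1/q'$ of the uniform law in total variation.

Let $t$ belong to slot $i\le n-2$. The base state of slot $i+2$ is uniform and independent of the state at time $t$. Given this base state and the earlier history, the two values used in slot $i+2$ are independent and uniform. Hence the law at time $4(i+2)\le t+11$ is within $1/q'$ of a law that does not depend on the state at time $t$. For all later $t$, two steps of the final phase are completed by time $t+9$, and the same conclusion holds. Further transitions do not increase the total variation distance, and $2/q'\le N^{-2}$.

(ii) The bound on $V_{bc}$ is \eqref{eq:large}, because the play of a bicausal coupling is blind. At time $4n+2$, both chains have laws within $1/q'$ of the uniform law. Couple these two states so that they agree with probability at least $1-2/q'$, and draw the earlier states from their conditional laws. On the event of agreement, let the chains move together from then on. This gives $V\le4n+1+2N/q'\le N^\delta$.

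Membership in $\PSPACE$ is shown in Theorem \ref{thm:pspace}.
\end{proof}

The chains above are not time-homogeneous. Adding the time to the state makes them so, and preserves (ii) and (iii). The discrete metric is not essential either. For real-valued processes, write $W_{p,c}(\mu,\nu)^p$ for the causal value of the cost $\sum_t|x_t-y_t|^p$.

\begin{corollary}\label{cor:real}
Fix $p\ge1$ and $\varepsilon\in(0,1/4)$. For Markov chains with finitely many rational states in $[0,1]$, it is $\PSPACE$-hard to distinguish $W_{p,c}(\mu,\nu)^p\le\varepsilon N$ from $W_{p,c}(\mu,\nu)^p\ge(\frac12-\varepsilon)N$.
\end{corollary}
\begin{proof}
Let $\varepsilon'\in(0,\varepsilon]$ be a small constant. Use the construction up to time $4n$, with polynomially large $R$ and $q'$ such that $\eta+4n/q'\le\varepsilon'$. Encode the register injectively as a vector $z\in\{0,1\}^\lambda$, where $2^\lambda\le2q'^2$. After time $4n$, keep $z$ fixed for a multiple of $2^\lambda$ steps, large enough that $4n\le\varepsilon'N$.

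Let a vector $u_t$ run cyclically through $\{0,1\}^\lambda$. At time $t>4n$, represent the states $z$ by distinct rational points of $[0,1]$ within $\varepsilon'$ of the bit $\langle z,u_t\rangle\bmod2$, using the same points for both chains. At earlier times use any distinct rational points of $[0,1]$. Equal registers cost nothing after time $4n$. Different registers give different bits at exactly half of these times. By Proposition \ref{prop:amp} with horizon $4n$, the value is at most $\varepsilon'N$ for a true formula and at least $(1-\varepsilon')^2(1-2\varepsilon')^pN/2$ for a false one. Choose $\varepsilon'$ small enough.
\end{proof}

\begin{remark}[Entropic regularization]\label{rem:entropic}
Let $E_c^\varepsilon$ be the causal value with the penalty $\varepsilon D_{\rm KL}(\pi,\mu\otimes\nu)$ added, as in \cite{EP}. This relative entropy is a mutual information, so it is at most $N\log k$. Therefore $V_c\le E_c^\varepsilon\le V_c+\varepsilon N\log k$. For $\varepsilon\le1/(4\log k)$, it is thus $\PSPACE$-hard to distinguish $E_c^\varepsilon\le N/3$ from $E_c^\varepsilon\ge2N/3$. Unless $\mathsf P=\PSPACE$, no implementation of the causal Sinkhorn algorithm approximates this value in time polynomial in $N$, $k$ and $1/\varepsilon$.
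\end{remark}

\subsection{Memory of causal couplings}
A coupling has \emph{memory at most $S$} if it is the law of the first two components of a Markov chain $(X_t,Y_t,\Xi_t)$ in which each $\Xi_t$ takes at most $S$ values. The bicausal problem always has an optimizer with memory one.

\begin{theorem}[Lower bound on memory]\label{thm:memory}
For every $\delta\in(0,1/2]$ there are $\alpha>0$ and pairs of Markov chains, with $N$ arbitrarily large and $k$ polynomial in $N$, such that the following holds for the Hamming cost. Properties (i) and (ii) of Theorem \ref{thm:main} hold, $V_c\le N^\delta$, and every causal coupling with memory at most $2^{N^\alpha}$ has expected cost at least $N-N^\delta$.
\end{theorem}
\begin{proof}
Let $T$ be even. Consider the local protocol whose first $T/2$ checks are void, and whose check $t>T/2$ asks that the first coordinate of $g_t$ be $r_{t-T/2}$. It is perfect. Build the chains as in the proof of Theorem \ref{thm:main}. Then (i) and (ii) hold, $V_c\le N^\delta$, and $N$ and $k$ are polynomial in $T$.

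Take a causal coupling with memory at most $S$, and fix a run. Let $\zeta$ be the state of $(X,Y,\Xi)$ at the end of slot $T$ of this run. Put $r=(r_1,\dots,r_{T/2})$, and let $\hat r$ be the vector of first coordinates of $g_{T/2+1},\dots,g_T$. Then $r$ is determined by the past and $\hat r$ by the future. Given $\F_{-1}$ and $\tau=0$, the vector $r$ is uniform. By the Markov property,
\begin{align*}
\PP(\hat r=r\mid\F_{-1},\tau=0)&=\sum_{z,u}\PP(r=u,\ \zeta=z\mid\F_{-1},\tau=0)\,\PP(\hat r=u\mid\zeta=z)\\
&\le q^{-T/2}\sum_{z,u}\PP(\hat r=u\mid\zeta=z)\le q^{-T/2}k^2S .
\end{align*}
For $S\le2^T$ and large $T$ this is at most $1/2$. The play is then losing, and \eqref{eq:large} applies. Choose $\alpha$ such that $N^\alpha\le T$.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{Approximation by blocks}
Split $\{1,\dots,N\}$ into consecutive blocks of length $m$, the last one possibly shorter. For a block $B$, let $\mu_B,\nu_B$ be the laws of $X_B,Y_B$. Let $V_c^{(m)}$ be the sum over all blocks of the causal values between $\mu_B$ and $\nu_B$ for the costs $\sum_{t\in B}c_t$. Each term is a linear program with at most $k^{2m}$ variables, see \cite[Section 3.3]{EP}.

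\begin{theorem}[Approximation scheme]\label{thm:ptas}
If the source has Markovian coupling time $\kappa$, then for every target
\[
V_c^{(m)}\le V_c\le V_c^{(m)}+\frac{\kappa N}{m}.
\]
In particular, for $\varepsilon\in(0,1]$, the value $V_c$ can be computed up to an error $\varepsilon N$ in time $k^{O(\kappa/\varepsilon)}$ times a polynomial in the length of the input.
\end{theorem}
\begin{proof}
By \eqref{eq:causal} and the tower property, the restriction of a causal coupling to a block is causal. This gives the first inequality.

For the second, let $\pi_B$ be optimal for the block $B$. On the first block, use $\pi_B$. On a later block $B$ starting at time $s$, we use an auxiliary copy $\tilde X$ of the source. Draw $X_s\sim K_s(X_{s-1},\cdot)$ and $Y_s\sim L_s(Y_{s-1},\cdot)$ independently. Then draw $\tilde X_s$ from the conditional law, under $\pi_B$, of the source's first state given $Y_s$. For $t>s$ in $B$, do the following in turn.
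\begin{itemize}[itemsep=1pt]
\item Draw $(X_t,\tilde X_t)$ from the optimal transition matrix on pairs associated with Definition \ref{def:kappa}.
\item Draw $Y_t$ from its conditional law under $\pi_B$ given $(\tilde X_{s:t},Y_{s:t-1})$.
\end{itemize}
Given everything drawn at earlier times, $X_t$ has law $K_t(X_{t-1},\cdot)$. So $X\sim\mu$ and \eqref{eq:causal} holds.

Likewise, for $t>s$, the state $\tilde X_t$ has conditional law $K_t(\tilde X_{t-1},\cdot)$. Since $\pi_B$ is causal, this is also its conditional law under $\pi_B$ given $(\tilde X_{s:t-1},Y_{s:t-1})$. Hence, given $Y_s$ and the history before time $s$, the pair $(\tilde X_B,Y_B)$ has law $\pi_B(\,\cdot\mid Y_s)$. By induction over the blocks, $Y\sim\nu$ and $(\tilde X_B,Y_B)\sim\pi_B$.

Finally, $c_t(X_t,Y_t)\le c_t(\tilde X_t,Y_t)+\1_{X_t\ne\tilde X_t}$, and the expected number of disagreements in a block is at most $\kappa$. There are at most $N/m$ blocks after the first. For the last claim take $m=\lceil\kappa/\varepsilon\rceil$.
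\end{proof}

By Theorem \ref{thm:small}(i), the running time cannot be made polynomial in $1/\varepsilon$ even for $\kappa\le2$, unless $\mathsf P=\PSPACE$. By Theorem \ref{thm:main}, under the same assumption, $\kappa$ cannot be replaced by the mixing time.

\subsection{Polynomial space}
The following algorithm evaluates the recursion over conditional laws from \cite{BBLZ}. We include a derivation in the form we need.

\begin{theorem}\label{thm:pspace}
The value $V_c$ can be computed up to an error $2^{-b}$ in space polynomial in $b$ and the length of the input.
\end{theorem}
\begin{proof}
For $y\in\Y_t$ and a probability vector $\rho$ on $\X_t$, put $v_N=0$ and
\begin{align}
w_t(y,\rho)&=\sum_x\rho(x)c_t(x,y)+v_t(y,\rho),\nonumber\\
v_t(y,\rho)&=\min\Big\{\sum_{y'}L_{t+1}(y,y')\,w_{t+1}(y',\rho_{y'})\ :\ \sum_{y'}L_{t+1}(y,y')\,\rho_{y'}=\rho K_{t+1}\Big\},\label{eq:filter}
\end{align}
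where the minimum is over families of probability vectors $\rho_{y'}$ on $\X_{t+1}$.

We show by backward induction that $v_t(y,\cdot)$ is $(N-t)$-Lipschitz in $\ell^1$, which also shows that the minima are attained. By the induction hypothesis, $w_{t+1}(y',\cdot)$ is $(N-t)$-Lipschitz. Suppose that $(\rho_{y'})$ has barycentre $\bar\rho$, and let $\bar\rho'$ be another probability vector. Let $O$ be the transition matrix of a maximal coupling from $\bar\rho$ to $\bar\rho'$. Then $(\rho_{y'}O)$ has barycentre $\bar\rho'$, and
\[
\sum_{y'}L_{t+1}(y,y')\,\|\rho_{y'}O-\rho_{y'}\|_1\le2\sum_x\bar\rho(x)\big(1-O(x,x)\big)=\|\bar\rho-\bar\rho'\|_1 .
\]
So the minimum in \eqref{eq:filter} is an $(N-t)$-Lipschitz function of the prescribed barycentre. Since $K_{t+1}$ is a contraction in $\ell^1$, the claim follows.

Next, $V_c=v_0$. Under a causal coupling, the conditional laws of $X_t$ given $Y_{1:t}$ satisfy the constraints in \eqref{eq:filter}, by \eqref{eq:causal} and the Markov property of $\nu$. The expected cost is the expected sum of $c_t(\cdot,Y_t)$ integrated against these laws. Hence $V_c\ge v_0$. Conversely, suppose that $X_t$ has conditional law $\rho$ given $Y_{1:t}$, and let $(\rho_{y'})$ be optimal for $v_t(Y_t,\rho)$. Draw $X_{t+1}$ from $K_{t+1}(X_t,\cdot)$, and then $Y_{t+1}=y'$ with probability
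\[
L_{t+1}(Y_t,y')\,\rho_{y'}(X_{t+1})\big/(\rho K_{t+1})(X_{t+1}).
\]
Given $Y_{1:t}$, the state $Y_{t+1}$ has law $L_{t+1}(Y_t,\cdot)$, and the new conditional law is $\rho_{Y_{t+1}}$. This defines a causal coupling with cost $v_0$.

By the Lipschitz bound, the constraint in \eqref{eq:filter} can be replaced by the penalty
\[
N\Big\|\sum_{y'}L_{t+1}(y,y')\rho_{y'}-\rho K_{t+1}\Big\|_1
\]
without changing the value. Now restrict all probability vectors to have entries in $D^{-1}\mathbb Z$, for an integer $D$. Every probability vector is within $k/D$ of such a vector in $\ell^1$. So the restriction increases each minimum by at most $2Nk/D$, and the value at time $0$ by at most $2N^2k/D$. Take $D=2^{b+1}N^2k$ and evaluate the restricted recursion depth first. Each of the $N$ levels stores one family of vectors, a partial sum and a running minimum. All these numbers have denominators dividing $D$ times the product of the denominators in the input, so they have polynomial length.
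\end{proof}

\appendix
\section{The interactive proof}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:shen}]
We may assume that $\Phi$ is in prenex form and that its quantifier-free part is a conjunction of clauses with at most three literals \cite{SM}. We may also assume that each variable occurs at most three times. Indeed, replace the occurrences of a variable $z$ by new variables $z^1,\dots,z^j$, quantified existentially and innermost, and add the clauses $z\to z^1,\ z^1\to z^2,\ \dots,\ z^j\to z$.

Let the variables be $z_1,\dots,z_d$, in the order of quantification, and add a dummy variable $z_{d+1}$. Represent the clauses by their multilinear indicator polynomials $\chi_1,\dots,\chi_m$. For a polynomial $f$, write $f|_{z_i=v}$ for the result of substituting $v$ for $z_i$, and define
\begin{align*}
\mathsf Q_if&=\begin{cases}f|_{z_i=0}\cdot f|_{z_i=1}&\text{if $z_i$ is universal},\\ 1-(1-f|_{z_i=0})(1-f|_{z_i=1})&\text{if $z_i$ is existential},\end{cases}\\
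\mathsf L_if&=(1-z_i)\,f|_{z_i=0}+z_i\,f|_{z_i=1},\qquad\qquad\mathsf M_jf=\chi_j\cdot f|_{z_{d+1}=0}.
\end{align*}
Let $\mathsf O_1,\dots,\mathsf O_T$ be the sequence
\[
\mathsf Q_1,\mathsf L_1,\ \ \mathsf Q_2,\mathsf L_1,\mathsf L_2,\ \ \dots,\ \ \mathsf Q_d,\mathsf L_1,\dots,\mathsf L_d,\ \ \mathsf M_1,\dots,\mathsf M_m .
\]
Choose a prime $q\in[8T,16T]$. Over $\FF$, put $f_T=1$ and $f_{t-1}=\mathsf O_tf_t$.

The operators $\mathsf L_i$ do not change values on Boolean points. Hence $f_0$ is the constant $1$ if $\Phi$ is true and $0$ otherwise. Every $f_t$ has degree at most three in each variable. For products of clauses this follows from the bound on occurrences. The operators $\mathsf L_i$ never raise a degree above one, and each $\mathsf Q_i$ is applied to a multilinear polynomial.

For every $t$ there is an index $i_t$ such that
\[
f_{t-1}(z)=G_t\big(z;\,f_t|_{z_{i_t}=0}(z),\,f_t|_{z_{i_t}=1}(z)\big),
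\]
where $G_t$ is explicit and reads at most three coordinates of $z$. Put $z^{(0)}=0$, and obtain $z^{(t)}$ from $z^{(t-1)}$ by replacing coordinate $i_t$ with $r_t$. Each coordinate of $z^{(t-1)}$ is either zero or a challenge whose index is known in advance.

Identify $A$ with the polynomials in one variable of degree at most three. Check $t$ is
\[
G_t\big(z^{(t-1)};\,g_t(0),\,g_t(1)\big)=g_{t-1}(r_{t-1}),
\]
where the right-hand side is read as $1$ for $t=1$. Check $T$ also asks that $g_T$ be the constant $1$. Each check reads at most four challenges, so this is a local protocol.

Let $g_t^*(v)=f_t|_{z_{i_t}=v}(z^{(t-1)})$. This polynomial belongs to $A$ and depends only on $r_1,\dots,r_{t-1}$. It satisfies
\[
g_t^*(r_t)=f_t(z^{(t)}),\qquad G_t\big(z^{(t-1)};\,g_t^*(0),\,g_t^*(1)\big)=f_{t-1}(z^{(t-1)}).
\]
If $\Phi$ is true, the messages $g_t^*$ therefore pass all checks.

Suppose that $\Phi$ is false and all checks hold. Then $g_1\ne g_1^*$ and $g_T=g_T^*$. Let $t<T$ be the last index with $g_t\ne g_t^*$. Check $t+1$ gives $g_t(r_t)=f_t(z^{(t)})=g_t^*(r_t)$. Two different polynomials in $A$ agree in at most three points, and $r_t$ is uniform and independent of $(g_t,g_t^*)$. A union bound over $t$ shows that all checks hold with probability at most $3T/q\le1/2$.
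\end{proof}

\end{document}
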